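\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\rme}{{\rm e}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cT}{{\cal T}}

\title{Resilience of jet groomers: from power laws to an optimal tagger}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive how fast hadronization, underlying event and pileup corrections to the groomed momentum fraction, $z_g$, vanish with the jet scale $Q$ for SoftDrop (SD) and Dynamical Grooming (DyG). We assume leading-logarithmic radiation on the primary Lund plane and the standard scaling of non-perturbative effects. The corrections then fall as $(\Lambda/Q)^\gamma$, and we obtain $\gamma$ in closed form. Against hadronization, $k_T$Drop reaches the largest exponent allowed to any tagger, $0.62$ for quark jets, while the best possible tuning of SD gives $0.49$. In a parametrically large background, every setting of both methods is suboptimal by a power of $Q$. We construct a groomer that is optimal in this regime.
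\end{abstract}

The splittings inside a jet record the evolution of a parton from the hard scale down to confinement. In heavy-ion collisions they also record its passage through the quark-gluon plasma. Reading this record requires a splitting whose kinematics survive hadronization, the underlying event and pileup. Grooming algorithms are designed to select one, and the size of the surviving contamination limits the precision of any comparison between perturbative QCD and data.

Two such algorithms concern us here. Both act on the primary Lund plane~\cite{Lund} of a jet with transverse momentum $p_T$ and radius $R$. Each splitting has a momentum fraction $z$ and an angle $\theta=\Delta R/R$. SoftDrop~\cite{SD}, which generalizes the modified Mass Drop Tagger~\cite{mMDT}, moves from large to small angles and stops at the first splitting that obeys
\begin{equation}
\text{SoftDrop condition:}\qquad z>z_{\rm cut}\,\theta^\beta .
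\end{equation}
Dynamical Grooming~\cite{DyG,DyGtag} inspects all the splittings before choosing. When the energy loss of the leading branch is neglected, it reads
\begin{equation}
\text{Dynamical Grooming condition:}\qquad \text{maximize}\quad \kappa^{(a)}=z(1-z)\,\theta^a ,\quad a>0 .
\end{equation}
The case $a=1$ is called $k_T$Drop.

The two methods have been compared through simulations. Refs.~\cite{DyG,Soto} found the $z_g$ distribution of $k_T$Drop to be the least affected by hadronization, and attributed this to its avoidance of low transverse momenta. Ref.~\cite{DyG} also anticipated that some $a<1$ would best balance hadronization against the underlying event. In a thermal background, small $a$ and large $z_{\rm cut}$ give the highest purities~\cite{MP}. The perturbative distributions are known at next-to-next-to-double logarithmic accuracy for DyG, with a non-perturbative factor taken from Monte Carlo~\cite{CST}, and at NLL$'$ for SD~\cite{Cal}. Power corrections have a field-theory description for the SD jet mass~\cite{Hoang}. To our knowledge, they have not been derived for DyG, and no limit is known on how resilient a groomer can be.

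We address both questions. The mechanism behind our power laws is not new. A running-coupling Sudakov factor produces a fractional power of $\Lambda/Q$ in the Drell--Yan spectrum~\cite{PP}, and Larkoski and Thaler showed that it suppresses non-perturbative corrections to Sudakov safe ratios of angularities in a similar way~\cite{LT}. The new results are the exponents of the two groomers, Eqs.~(\ref{eq:gdyg}), (\ref{eq:gsd}) and (\ref{eq:dygbg}), the bounds on whole classes of taggers, Eqs.~(\ref{eq:sandwich}) and (\ref{eq:seq}), and the groomer of Eq.~(\ref{eq:new}), which improves on both methods.

Our calculation rests on two assumptions. The first describes the perturbative radiation. Let $Q=p_TR$, $k_t=z\theta Q$ and $L=\ln(Q/\Lambda)$, where $\Lambda$ is the Landau pole. We label a point $x$ of the Lund plane by
\begin{equation}
u=\frac{\ln(1/\theta)}{L},\qquad w=\frac{\ln(1/z)}{L},\qquad t=1-u-w=\frac{\ln(k_t/\Lambda)}{L}.
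\end{equation}
As in Refs.~\cite{DyG,Soto}, primary emissions are independent, i.e.\ they form a Poisson process. Their mean number is $\dd\mu=(\alpha_s/\pi)P(z)\,\dd z\,\dd\theta/\theta$. With $P(z)\simeq 2C/z$ and the one-loop coupling $\alpha_s=6\pi/[(33-2n_f)Lt]$, a region $B$ contains on average
\begin{equation}
\label{eq:mu}
\mu(B)=L\,[\,r(B)+o(1)\,],\qquad r(B)=A\int_B\frac{\dd u\,\dd w}{t},\qquad A=\frac{12\,C}{33-2n_f}
\end{equation}
emissions. For $n_f=5$, $A=16/23$ for quarks and $A=36/23$ for gluons. The exponents below use Eq.~(\ref{eq:mu}) only for fixed polygons $B$, as $L\to\infty$. Two-loop running, the full splitting function and the factor $1-z$ in $\kappa^{(a)}$ change only the $o(1)$ term.

The second assumption describes the contamination. Hadronization changes the momentum of a subjet of size $\Delta R$ by an amount of order $\Lambda_h/\Delta R$, where $\Lambda_h>\Lambda$ is a fixed hadronic scale. A uniform background of density $\rho_b$ adds an amount of order $\pi\rho_b\Delta R^2$~\cite{DMS}. The relative error on $z$ is therefore
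\begin{equation}
\label{eq:eps}
\varepsilon(x)=\max\left\{\frac{\Lambda_h}{k_t},\ \frac{z_b\,\theta^m}{z}\right\},
\end{equation}
with $m=2$ and $z_b=\pi\rho_bR^2/p_T$. We allow any $m>0$. For instance, $m=1$ describes fluctuations that grow as the square root of the area. We parametrize the background level by $z_b\propto(\Lambda/Q)^b$ with $0<b\le1$, so that
\begin{equation}
\varepsilon=\rme^{-L[\sigma+o(1)]},\qquad \sigma=\min\{\,t,\ b+mu-w\,\}.
\end{equation}
The anomalous scaling of linear power corrections~\cite{DH,FC} multiplies $\varepsilon$ by powers of $L$ and leaves $\sigma$ unchanged.

We call $\cT=\{\varepsilon<1\}$ the trusted region, and take $\mu(\cT)$ to be finite. Inside $\cT$ we assume that the emissions remain independent and that their density is multiplied by $1+h(x)$, where $h$ is an unknown function with $|h|\le\varepsilon$. Outside $\cT$ there may be any number of fake splittings. Our upper bounds on the error hold whatever these are. For the lower bounds we take them independent of the trusted emissions and hold them fixed.

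A tagger is any rule that selects at most one emission, $x_g$. Its resilience is measured by $D$, the largest total variation distance between the $z_g$ distributions with and without contamination that the assumption allows. Thus $D$ is the largest possible change in the probability of any set of bins, with ``no tag'' counted as a bin. We must also charge a tagger for the probability $P_{\rm fail}$ that it returns no trusted emission, since otherwise it could simply discard the difficult jets. Both quantities are controlled by the mean error
\begin{equation}
\cE=\big\langle\varepsilon(x_g)\,\Theta(x_g\in\cT)\big\rangle+P_{\rm fail}.
\end{equation}

SD and DyG are \emph{ordered} taggers: they accept a region of the plane, rank its points, and return the highest-ranking emission. Let $G$ be the set of accepted trusted points that outrank all accepted untrusted ones. On $G$ the tag is distributed as $\Delta(x)\,\dd\mu$, where the Sudakov factor $\Delta(x)$ is the probability that no emission outranks $x$. Hence $\cE\le\bar\cE\equiv\int_G\varepsilon\,\Delta\,\dd\mu+\rme^{-\mu(G)}$. We claim that, at every $Q$,
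\begin{equation}
\label{eq:sandwich}
\text{Ordered taggers:}\quad D\le\bar\cE,\qquad\qquad
\text{Any tagger:}\quad D+P_{\rm fail}\ge\tfrac12\,\cE .
\end{equation}

To prove the first inequality, write $h=h_+-h_-$ in terms of its positive and negative parts. Delete each trusted emission with probability $h_-$, and add independent emissions with density $h_+\dd\mu$. The result is the contaminated process. The tag can change only if $G$ was empty, if the tag was deleted, or if an added emission in $G$ outranks all the original ones. These events have probabilities at most $\rme^{-\mu(G)}$, $\int_Gh_-\Delta\,\dd\mu$ and $\int_Gh_+\Delta\,\dd\mu$, whose sum is at most $\bar\cE$. The same bound therefore holds for $R_g$ and for any other function of the tagged splitting.

For the second inequality we use the random-sign device of minimax statistics~\cite{Tsy}. Cut the $\ln z$ axis into slices of width $\delta$ and draw independent signs $e_j=\pm1$. In slice $j$ set $h=e_j\varepsilon$ and $f(z)=e_j$, and set $f=0$ when there is no tag. Since $|f|\le1$, we have $2D\ge\langle f\rangle_h-\langle f\rangle_0$, and the last term averages to zero over the signs. The contaminated process is obtained from the original one by the weight $\prod_j{\cal L}_j(e_j)$, where
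\begin{equation}
{\cal L}_j(e)=\rme^{-eM_j}\prod_{i\in\text{slice }j}\big[1+e\,\varepsilon(x_i)\big],\qquad M_j=\int_{\text{slice }j}\varepsilon\,\dd\mu ,
\end{equation}
and only trusted points are included. If the tag lies in slice $J$, the sign average of $f$ times this weight is
\begin{equation}
\frac{{\cal L}_J(+)-{\cal L}_J(-)}{2}\ \prod_{j\ne J}\frac{{\cal L}_j(+)+{\cal L}_j(-)}{2}.
\end{equation}
Let $\delta\to0$ at fixed $Q$. Each slice eventually holds at most one trusted emission, and $\sum_jM_j^2\le\mu(\cT)\max_jM_j\to0$. The product over $j\neq J$ then tends to one. The first factor tends to $\varepsilon(x_g)$ if the tag is trusted and to zero otherwise. The whole expression is bounded by $2^N\rme^{\mu(\cT)}$, where $N$ is the number of trusted emissions, and this bound has a finite mean. Dominated convergence gives $2D\ge\cE-P_{\rm fail}$, which proves the claim.

We now define the resilience exponent by $\cE=(\Lambda/Q)^{\gamma+o(1)}$. For an ordered tagger, let $G_\lambda$ be the nested regions of highest rank, which grow with $\lambda$. In all our cases they tend to polygons as $L\to\infty$. Put $r(\lambda)=r(G_\lambda)$ and $s(\lambda)=\min_{G_\lambda}\sigma$. The function $s$ is continuous, and we let $\lambda$ run from $r=0$ until $s$ reaches zero. Then both $\cE$ and $\bar\cE$ have the exponent
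\begin{equation}
\label{eq:laplace}
\text{Resilience exponent:}\qquad \gamma=\min_\lambda\,[\,s(\lambda)+r(\lambda)\,].
\end{equation}

Indeed, take a grid $\lambda_0<\dots<\lambda_n$ with $r(\lambda_0)=0$ and $s(\lambda_n)>0$. The tag lies outside $G_{\lambda_j}$ only if that region is empty. Hence
\begin{equation}
\bar\cE\le\rme^{o(L)}\Big[\sum_{j<n}\rme^{-L[r(\lambda_j)+s(\lambda_{j+1})]}+\rme^{-Lr(\lambda_n)}\Big].
\end{equation}
Refining the grid and sending $s(\lambda_n)\to0$ shows that the exponent is at least the stated minimum. Conversely, choose a small polygon $B\subset G_\lambda$ on which $\sigma\le s(\lambda)+\delta$. With probability at least $(1-\rme^{-\mu(B)})\,\rme^{-\mu(G_\lambda)}$, $B$ is occupied and the rest of $G_\lambda$ is empty, so the tag lies in $B$. The exponent is therefore at most $s(\lambda)+r(\lambda)+\delta$, for every $\lambda$ and $\delta>0$.

By Eq.~(\ref{eq:sandwich}), $\gamma$ is also the exponent of $D+P_{\rm fail}$. If the minimum is not attained at the endpoint $s=0$, then $P_{\rm fail}$ is smaller by a power of $Q$, and $\gamma$ is the exponent of $D$ itself.

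As a first application, consider p+p collisions with an underlying event of hadronic size. Then $b=1$ and $\sigma=t$, so hadronization alone fixes the exponent. For DyG define
\begin{equation}
c=\min(a,1/a),\qquad \chi=1/c-1 .
\end{equation}
The region $G_\lambda$ is a right triangle with legs $\lambda$ and $c\lambda$ along the axes, and $s=1-\lambda$. The line $u+w=\ell$ meets it in a segment whose extent in $u$ is $\ell$ for $\ell<c\lambda$, and $(\lambda-\ell)/\chi$ for $c\lambda<\ell<\lambda$. Integrating this extent against $A\,\dd\ell/(1-\ell)$ and differentiating gives
\begin{equation}
r'(\lambda)=\frac{A}{\chi}\ln\frac{1-c\lambda}{1-\lambda},
\end{equation}
which increases from $0$ to $\infty$. For later use we minimize the more general combination $\nu(1-\lambda)+r(\lambda)$, and call the result $\Gamma_A(\chi,\nu)$. The unique minimum has $r'=\nu$, that is,
\begin{equation}
1-\lambda_*=\frac{\chi}{(1+\chi)\,\rme^{\nu\chi/A}-1}.
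\end{equation}
Since $\partial_\nu\Gamma_A=1-\lambda_*$ and $\Gamma_A(\chi,0)=0$, one integration yields
\begin{equation}
\Gamma_A(\chi,\nu)=A\ln\left[1+\frac{1-\rme^{-\nu\chi/A}}{\chi}\right].
\end{equation}
Setting $\nu=1$ we find
\begin{equation}
\label{eq:gdyg}
\text{Dynamical Grooming:}\qquad \gamma_{\rm DyG}(a)=A\ln\left[1+\frac{1-\rme^{-\chi/A}}{\chi}\right].
\end{equation}
The symmetry under $a\to1/a$ reflects the duality of the tagged $k_t$ spectrum noted in Ref.~\cite{DyG}. The exponent decreases strictly with $\chi$, so its only maximum is at $a=1$:
\begin{equation}
\label{eq:gkt}
\gamma_{k_T}=A\ln(1+1/A).
\end{equation}
For $k_T$Drop the dominant jets have $k_t\sim\Lambda\,(Q/\Lambda)^{A/(1+A)}$. This scale is much larger than $\Lambda$, so the linear estimate in Eq.~(\ref{eq:eps}) is used where it applies.

For SD with fixed $z_{\rm cut}$ and $\beta>0$, take $c=1/(1+\beta)$, so that $\chi=\beta$. Now $G_\lambda=\{u<c\lambda,\ w<\beta u\}$, and again $s=1-\lambda$. The line $u+w=\ell$ meets this region for $c\ell<u<\min(\ell,c\lambda)$. This extent is exactly $1-c$ times the one found for DyG. Replacing $A$ by $(1-c)A$ gives
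\begin{equation}
\label{eq:gsd}
\text{SoftDrop:}\qquad \gamma_{\rm SD}(\beta)=\frac{A\beta}{1+\beta}\ln\left[1+\frac{1-\rme^{-(1+\beta)/A}}{\beta}\right].
\end{equation}
For $\beta\le0$ the accepted region has vanishing area in the $(u,w)$ plane. Its part with $\sigma>\delta$ is empty with probability $\rme^{-o(L)}$, so $\gamma=0$. For $\beta=0$ this agrees with the logarithmic approach to the fixed point found in Ref.~\cite{LMT}.

Could a different rule do better? The tagger that picks the smallest $\varepsilon$ minimizes the error jet by jet. For $\sigma=t$ it has the same regions $G_\lambda$ as $k_T$Drop. Together with the second inequality in Eq.~(\ref{eq:sandwich}), this shows that \emph{no tagger has a $z_g$ distribution for which $D+P_{\rm fail}$ falls with an exponent larger than $\gamma_{k_T}$}.

A stronger bound applies to SD, even if $z_{\rm cut}$ and $\beta$ are retuned at each $Q$. Call a tagger \emph{sequential} if it decides whether to stop at an emission using only that emission and those at larger angles. Choosing the best such rule is an optimal stopping problem, and comparing it with a rule that sees everything is a prophet inequality for costs~\cite{LM}. We will show that
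\begin{equation}
\label{eq:seq}
\text{Sequential taggers:}\qquad \gamma\le y\equiv A\,W_0(1/A)<\gamma_{k_T},
\end{equation}
and that SD attains $y$. Here $W_0$ is the Lambert function, so that $y=A\ln(1/y)$. The strict inequality is $W_0(X)<\ln(1+X)$, which follows from $(1+X)\ln(1+X)>X$ for $X>0$.

Let $V(u)$ be the smallest mean error of a sequential rule that has not stopped before $u$. It does not depend on the earlier emissions, because the later ones are independent of them. Also $V(1)=1$. For $u_1<u_2$ and any $\eta\le V(u_2)$,
\begin{equation}
\label{eq:step}
V(u_1)\ge\eta\,\exp\big[-\mu(u_1<u<u_2,\ \varepsilon<\eta)\big].
\end{equation}
The exponential is the probability that the strip has no emission with $\varepsilon<\eta$. In that event, stopping in the strip costs at least $\eta$, and continuing costs at least $V(u_2)\ge\eta$ on average.

Now divide $0<u<1$ into strips of width $\delta$. Suppose that $V(1-v)$ has exponent at most $s=y\,(v+\delta)$, which is true at $v=0$. In the next strip the region $t>s$ has
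\begin{equation}
r=A\int_v^{v+\delta}\dd v'\,\max\Big(0,\ln\frac{v'}{s}\Big)\le\delta A\ln\frac1y=\delta\,y .
\end{equation}
By Eq.~(\ref{eq:step}), $V(1-v-\delta)$ has exponent at most $y\,(v+2\delta)$. Induction gives $\gamma\le y\,(1+\delta)$, and $\delta\to0$ proves the bound. It is saturated by
\begin{equation}
\beta=y-1,\qquad z_{\rm cut}=(\Lambda_h/Q)^{1-y}.
\end{equation}
For this setting $G_\lambda=\{u<\lambda,\ t>y(1-u)\}$, so $s=y(1-\lambda)$ and $r=\lambda A\ln(1/y)=y\lambda$. Eq.~(\ref{eq:laplace}) then gives $\gamma=y$.

Table~\ref{tab} collects the results. They explain the resilience of $k_T$Drop seen in Refs.~\cite{DyG,Soto}, and show that no tuning of SD can match it asymptotically. They also show that DyG is not superior for every $a$.

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\hline
Tagger & Quark jets & Gluon jets\\
\hline
SD, $\beta=0$ & 0 & 0\\
SD, $\beta=1$ & 0.23 & 0.43\\
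SD, $\beta=2$ & 0.19 & 0.37\\
SD, optimally tuned (best sequential tagger) & 0.49 & 0.66\\
DyG, $a=0.1$ & 0.07 & 0.16\\
DyG, $a=2$ & 0.39 & 0.61\\
DyG, $a=1$ (best tagger) & 0.62 & 0.77\\
\hline
\end{tabular}
\caption{Hadronization exponents $\gamma$ from Eqs.~(\ref{eq:gdyg})--(\ref{eq:seq}), for $n_f=5$.}
\label{tab}
\end{table}

The distortions used to prove the lower bound in Eq.~(\ref{eq:sandwich}) oscillate in $z$. We now check that, for DyG, the simplest smooth distortion already gives the same exponent in any fixed $z$ bin. For this check we take $\dd\mu=LA\,\dd u\,\dd w/t$ exactly, $\kappa^{(a)}=z\theta^a$, $\varepsilon=\Lambda_h/k_t$ and $h=\xi\varepsilon$, with a constant $0<|\xi|\le1$. Tags outside $G_{1-\delta}$ are negligible for small $\delta$, because $r(1)>\gamma$. Inside, the density of the tag on the contour $\lambda$ is multiplied by $(1+\xi\varepsilon)\,\rme^{-\xi H}$, where $H=\int_{G_\lambda}\varepsilon\,\dd\mu$.

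For $a\ne1$, let $\varepsilon_\lambda$ be the largest error on $G_\lambda$. The integral $H$ is dominated by the corner where this value is reached, and $H\simeq A\,\varepsilon_\lambda/[\chi L(1-\lambda)]$. If $a<1$, a tag with fixed $z$ has $\varepsilon=z^\chi\varepsilon_\lambda\gg H$. If $a>1$, it has $\varepsilon\ll H$. In either case one term dominates, and the integral over $\lambda$ has the saddle point that gave Eq.~(\ref{eq:gdyg}). The relative correction is proportional to $z^{1/a-1}$ for $a<1$, and independent of $z$ for $a>1$.

For $a=1$ the two terms cancel at leading order, and more care is needed. Put $\tau=Lt$, $\zeta=\ln(1/z)$ and $n(\tau)=A(L-\tau)/\tau$. The probability that the tag lies below $\tau$ is $\Sigma=\Delta\,\rme^{-\xi H}$, with
\begin{equation}
\Delta=(\tau/L)^{AL}\,\rme^{A(L-\tau)},\qquad H=\frac{\Lambda_h}{\Lambda}\int_\tau^L\dd\tau'\,n(\tau')\,\rme^{-\tau'} .
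\end{equation}
At fixed $\tau$, $\zeta$ is uniform on $[0,L-\tau]$. Its density is therefore $p(\zeta)=\int^{L-\zeta}\dd\Sigma/(L-\tau)$, which for $\xi=0$ behaves as $\sqrt{\pi A/(2L)}$ at large $L$. Integrating by parts, the correction is
\begin{equation}
\delta p\simeq\xi\int^{L-\zeta}\frac{\Delta\,H\,\dd\tau}{(L-\tau)^2},
\end{equation}
up to a boundary term of order $\rme^{-L}$. The saddle point is $\tau_*=AL/(1+A)$. There $n=1$, $H\simeq(\Lambda_h/\Lambda)\,\rme^{-\tau}$ and $\Delta\,\rme^{-\tau}=\rme^{-L\gamma_{k_T}}$. The Gaussian integral contributes $\sqrt{2\pi AL}/(1+A)$, and we obtain
\begin{equation}
\frac{\delta p}{p}\simeq\frac{2\,\xi\,(1+A)}{L}\,\frac{\Lambda_h}{\Lambda}\left(\frac{\Lambda}{Q}\right)^{\gamma_{k_T}} .
\end{equation}
The cancellation thus costs only a logarithm, and the correction is flat in $z$.

So far the background has been irrelevant. With heavy pileup, or in Pb+Pb collisions, it is large enough that $\ln(1/z_b)$ is only a fraction of $L$. For example, $z_b=0.05$, $Q=100$~GeV and $\Lambda=0.2$~GeV correspond to $b\simeq1/2$. We describe this regime by taking $L\to\infty$ at fixed $b<1$, and write $d=1-b$.

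Consider DyG first. Its regions are triangles with vertices $(0,0)$, $(q/a,0)$ and $(0,q)$. Since $\sigma$ is concave, its minimum is at a vertex, and $s=\min(1-q/a,\ b-q)$. The limit $q\to0$ shows that $\gamma_{\rm DyG}\le b$ for every $a$. If $a\ge b$, then $s=b-q$ throughout. Increasing $a$ then only shrinks the triangle at fixed $s$, and cannot raise the exponent. If $a\le b$, we set $q=a\lambda$ and find
\begin{equation}
\label{eq:dygbg}
\gamma_{\rm DyG}(a;b)=\min\big\{\Gamma_A(\chi,1),\ b-a+\Gamma_A(\chi,a)\big\},\qquad \chi=1/a-1 .
\end{equation}
The first entry increases with $a$, starting from zero. The second starts from $b$ and decreases, again because the triangle shrinks at fixed $q$. At $a=b$ the second is the smaller one. The best $a$ is therefore the unique crossing point, and it lies in $0<a<b$. This confirms the compromise anticipated in Ref.~\cite{DyG} and determines its value.

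Even this choice is not optimal, because the contours of $\varepsilon$ now have a kink that no single power of $\theta$ can follow. Ranking the splittings by $1/\varepsilon$ leads to
\begin{equation}
\label{eq:new}
\text{Noise-adapted condition:}\qquad \text{maximize}\quad
\kappa_*=z\,\min\left\{\frac{\theta}{\theta_*},\ \Big(\frac{\theta_*}{\theta}\Big)^m\right\},
\end{equation}
where $\theta_*^{\,m+1}=\Lambda_h/(z_bQ)$. As in DyG, the splittings at larger angles than the tag are groomed away. The hardness vanishes in the soft and collinear limits, and the rule reduces to $k_T$Drop when $\theta_*\ge1$.

For $m=2$ the kink is at $\Delta R=(\Lambda_h/\pi\rho_b)^{1/3}$. This is the balance between hadronization and underlying event that sets the preferred jet radius in Ref.~\cite{DMS}, here applied to each splitting. It depends on the measured background density and not on the jet $p_T$. No fine tuning is needed. Misjudging $\theta_*$ by a factor $F>1$ changes ratios of hardnesses by at most $F^{m+1}$, and so increases $\cE$ by at most that factor.

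The regions of highest rank are now $\{\sigma>s\}$. At fixed $t>s$ they cover the interval $\max(0,d+s-t)/(1+m)<u<1-t$. Integrating against $A\,\dd t/t$ gives
\begin{equation}
\label{eq:rs}
r_*(s)=\begin{cases}
A\,(s-1-\ln s)-\dfrac{A}{1+m}\Big[(s+d)\ln\Big(1+\dfrac ds\Big)-d\Big], & s\le b,\\[3mm]
\dfrac{Am}{1+m}\Big[t_1\ln\dfrac{t_1}{s}-t_1+s\Big], & b\le s\le\dfrac{m+b}{m+1},
\end{cases}
\end{equation}
where $t_1=1-(s-b)/m$. The derivative $r_*'$ increases continuously from $-\infty$ to $0$ over this range. Hence
\begin{equation}
\label{eq:gstar}
\gamma_*=\min_s\,[\,s+r_*(s)\,]
\end{equation}
is attained at a unique interior point $s_*$, with $r_*(s_*)>0$. By the argument given for $k_T$Drop, no tagger has a larger exponent. We now show that for every $0<b<1$ the improvement is strict:
\begin{equation}
\label{eq:strict}
\gamma_*>\max_a\gamma_{\rm DyG}(a;b),\qquad\quad \gamma_*>\sup_{\rm sequential}\gamma\ \ge\ \sup_{z_{\rm cut},\,\beta}\gamma_{\rm SD}.
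\end{equation}

For DyG, fix the best $a$. If $s_*\ge b$, then $\gamma_{\rm DyG}\le b\le s_*<\gamma_*$. If $s_*<b$, take the DyG triangle on which the minimum of $\sigma$ equals $s_*$. It is contained in $\{\sigma\ge s_*\}$, which is a proper quadrilateral with its kink at $u=d/(1+m)$. The triangle therefore misses a positive area, and Eq.~(\ref{eq:laplace}) gives $\gamma_{\rm DyG}<s_*+r_*(s_*)$.

For sequential taggers, choose a line $u=u_1$ that cuts $\{\sigma>s_*\}$ into two parts. Let their weights be $r_->0$ for $u<u_1$ and $r_+>0$ for $u>u_1$. Eq.~(\ref{eq:step}), applied to $u_1<u<1$, shows that $V(u_1)$ has exponent at most $s_1=s_*+r_+$. Applying it again to $0<u<u_1$ gives
\begin{equation}
\gamma\le s_1+r(\sigma>s_1,\ u<u_1)<s_1+r_-=\gamma_* ,
\end{equation}
where the strict step uses $s_1>s_*$. This bound does not depend on the rule, which completes the proof of Eq.~(\ref{eq:strict}).

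The gain is simple to state in two limits. For a weak background, $d\ll1$, the crossing in Eq.~(\ref{eq:dygbg}) is at $a\simeq1-(1+A)d$. Expanding Eqs.~(\ref{eq:dygbg}) and (\ref{eq:rs}) gives
\begin{equation}
\max_a\gamma_{\rm DyG}=\gamma_{k_T}-\frac d2+O(d^2),\qquad
\gamma_*=\gamma_{k_T}-\frac{1+A}{2(1+m)}\,d^2+O(d^3).
\end{equation}
The noise-adapted groomer is thus unaffected to first order. For a strong background the minimum lies on the second branch of Eq.~(\ref{eq:rs}). With $Y=t_1/s_*$, the condition $r_*'=-1$ gives
\begin{equation}
\gamma_*=\frac{A\,(m+b)}{1+m}\ln Y,\qquad Y+\frac{\ln Y}{m}=1+\frac{1+m}{Am},\qquad b\le\frac1Y .
\end{equation}
As $b\to0$ every DyG exponent vanishes, whereas $\gamma_*\to0.45$ for quark jets with $m=2$. For the same jets at $b=1/2$, $k_T$Drop has $\gamma=A(\ln2-1/2)=0.13$, and the best DyG, $a\simeq0.40$, has $0.33$. No SD setting exceeds $0.49$, since a background can only increase $\varepsilon$. The noise-adapted groomer reaches $0.57$.

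These results are consequences of the two stated assumptions, which are standard but have not been proved in full QCD. They fix exponents, and at LHC energies the prefactors can matter. We have not tested Eq.~(\ref{eq:new}) in a simulation. We have also kept the colour charge of the leading branch fixed. When $s_*>b$, the noise-adapted groomer does not veto hard splittings at large angles, and conversions into quarks could then lower the exponent of gluon jets. Boosted W tagging and medium-induced radiation are not covered. A natural next step is to apply Eq.~(\ref{eq:new}) to jets embedded in a heavy-ion background, where the bound in Eq.~(\ref{eq:sandwich}) also controls the $R_g$ distribution used to discriminate between jet quenching models.

\begin{thebibliography}{99}
\bibitem{Lund} F.~A.~Dreyer, G.~P.~Salam and G.~Soyez, JHEP 12 (2018) 064, arXiv:1807.04758.
\bibitem{SD} A.~J.~Larkoski, S.~Marzani, G.~Soyez and J.~Thaler, JHEP 05 (2014) 146, arXiv:1402.2657.
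\bibitem{mMDT} M.~Dasgupta, A.~Fregoso, S.~Marzani and G.~P.~Salam, JHEP 09 (2013) 029, arXiv:1307.0007.
\bibitem{DyG} Y.~Mehtar-Tani, A.~Soto-Ontoso and K.~Tywoniuk, Phys.\ Rev.\ D 101 (2020) 034004, arXiv:1911.00375.
\bibitem{DyGtag} Y.~Mehtar-Tani, A.~Soto-Ontoso and K.~Tywoniuk, arXiv:2005.07584.
\bibitem{Soto} A.~Soto-Ontoso, \emph{Dynamical grooming at work: from p+p to Pb+Pb}, arXiv:2008.05797.
\bibitem{MP} J.~Mulligan and M.~P\l osko\'n, arXiv:2006.01812.
\bibitem{CST} P.~Caucal, A.~Soto-Ontoso and A.~Takacs, arXiv:2103.06566.
\bibitem{Cal} P.~Cal, K.~Lee, F.~Ringer and W.~J.~Waalewijn, arXiv:2106.04589.
\bibitem{Hoang} A.~H.~Hoang, S.~Mantry, A.~Pathak and I.~W.~Stewart, arXiv:1906.11843.
\bibitem{PP} G.~Parisi and R.~Petronzio, Nucl.\ Phys.\ B 154 (1979) 427.
\bibitem{LT} A.~J.~Larkoski and J.~Thaler, JHEP 09 (2013) 137, arXiv:1307.1699.
\bibitem{DMS} M.~Dasgupta, L.~Magnea and G.~P.~Salam, JHEP 02 (2008) 055, arXiv:0712.3014.
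\bibitem{DH} M.~Dasgupta and F.~Hounat, arXiv:2411.16867.
\bibitem{FC} C.~Farren-Colloty, J.~Helliwell, R.~Patel, G.~P.~Salam and S.~Zanoli, arXiv:2507.18696.
\bibitem{Tsy} A.~B.~Tsybakov, \emph{Introduction to Nonparametric Estimation}, Springer (2009), Ch.~2.
\bibitem{LMT} A.~J.~Larkoski, S.~Marzani and J.~Thaler, Phys.\ Rev.\ D 91 (2015) 111501, arXiv:1502.01719.
\bibitem{LM} V.~Livanos and R.~Mehta, \emph{Prophet Inequalities for Cost Minimization}, arXiv:2209.07988.
\end{thebibliography}

\end{document}
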